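# Extreme accelerations of heavy particles in turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the far tail of the distribution of the acceleration $a$ of heavy particles in homogeneous random flows, with no closure and no assumption on how the particles cluster. Let $\tau$ be the response time, $St$ the Stokes number and $u$ the Eulerian velocity. We prove that: (*i*) if extreme events of the flow decorrelate in space and obey mild tail bounds, then $\log P(\tau|a|>w)\sim\log P(|u|>w)$ at every $St>0$, up to the memory of the initial velocity; (*ii*) in periodic Navier–Stokes flows with velocity tails lighter than exponential, $a$ has the same tail exponent as $u$, provided extreme events have a finite lifetime; (*iii*) in Gaussian flows, at any Kubo number and in the stationary state, the tail is the exponential one of tracers for $|a|\ll St^{-2}$ and is Gaussian, with variance $u_{\rm rms}^2/\tau^2$, for $|a|\gg St^{-2}$. Of the two mechanisms known to reduce particle accelerations, filtering alone gives the law (*i*). Preferential concentration cannot thin any far tail at leading order.

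## 1. Introduction

A droplet or dust grain much denser than the surrounding fluid lags behind the flow. Its acceleration is proportional to this lag, so rare large accelerations also mark the largest slip velocities and drag forces. Such particles occur in clouds, sprays and protoplanetary discs (see Shaw 2003 and Bec, Gustavsson & Mehlig 2024 for reviews).

Using direct numerical simulations (DNS), Bec *et al.* (2006) found that the acceleration variance drops steeply with $St$ and that the tails of the normalised distribution narrow. They proposed two mechanisms. At small $St$, particles are centrifuged out of vortices (Maxey 1987) and miss the largest fluid accelerations. At large $St$, they act as a low-pass filter.

The narrowing has since been seen in experiments (Ayyalasomayajula *et al.* 2006) and analysed in further DNS (Salazar & Collins 2012), up to $R_\lambda=597$ (Ireland, Bragg & Collins 2016). Theory has proceeded by small-$St$ expansions (Chun *et al.* 2005), scaling arguments (Fouxon & Horvai 2007), fitted laws (Bec & Vallée 2024) and closures (Zaichik & Alipchenkov 2008; Vajedi *et al.* 2016; Friedrich *et al.* 2022). To our knowledge, the asymptotic form of the tail has not been derived from the equation of motion, even for Gaussian flows. The obstacle is the correlation between a trajectory and the field it samples.

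Here we derive that form from two facts. First, inertia limits the rate at which a region can be emptied of particles. Second, a particle can reach a very large speed only by meeting many distant extreme events. The second fact has precedents: a fast particle averages out a random force (Bezuglyy *et al.* 2006), and particles with $St\to\infty$ see Eulerian statistics (Reeks 1977). We show that Eulerian statistics govern the far tail at every fixed $St>0$.

Section 2 gives the equations and the assumptions on the flow. The general law is stated, discussed and proved in §3. We treat periodic Navier–Stokes flows in §4 and the stationary state of Gaussian flows in §5. Conclusions and open questions follow in §6.

## 2. Heavy particle dynamics and carrier flows

A small heavy sphere subject to linear drag obeys (Maxey & Riley 1983)

$$\dot X=V,\qquad a=\dot V=\frac{u(X,t)-V}{\tau}.\tag{2.1}$$

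The Stokes number is $St=\tau/\tau_\eta$, with $\tau_\eta$ the Kolmogorov time. Integration from an earlier time $s_0$ gives

$$V(t)=e^{-(t-s_0)/\tau}V(s_0)+\frac1\tau\int_{s_0}^te^{-(t-s)/\tau}u(X(s),s)\,ds.\tag{2.2}$$

Particles are seeded uniformly at time $0$ and observed at time $t>0$. They start either with the local fluid velocity, in which case we set $m=e^{-t/\tau}$, or at rest, in which case $m=0$. In the DNS of Bec *et al.* (2006), $m<10^{-6}$. We also consider the filtered acceleration $a^F$ introduced there. It is defined along a tracer path $x(t)$ by $\tau a^F=\tau\dot u^F=u(x(t),t)-u^F$, with the same initial condition for $u^F$ as for $V$.

The flow is incompressible, statistically homogeneous and stationary, and $u$ and $\nabla u$ are continuous. By homogeneity, the particle statistics are those of the particle seeded at the origin. We work in fixed units, write $C,c$ for positive constants, and use $\sim$ when a ratio tends to one. The values $u_{\rm rms}$ and $a_{\rm rms}$ refer to one component.

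Define

$$\Phi(w)=-\log P(|u|>w).\tag{2.3}$$

Let $M(x)$ and $G(x)$ be the maxima of $|u|$ and of the operator norm $|\nabla u|$ over the unit ball centred at $x$ and the times $[0,t]$. Our assumptions concern the carrier flow only.

**(H1)** For some $\beta>0$, $\Phi(cw)\sim c^\beta\Phi(w)$ for all $c>0$ as $w\to\infty$. Moreover, $-\log P(M>w)\sim\Phi(w)$.

**(H2)** $\langle\exp(c\sqrt G)\rangle<\infty$ for every $c>0$.

**(H3)** There are numbers $\kappa_n\to\infty$ such that, for each $n$, each $\theta>0$ and all large $w$,

$$P\big(M(x_1)>w,\dots,M(x_n)>w\big)\le e^{-\kappa_n\Phi(w)}$$

whenever the points $x_i$ are mutually at least $\theta w$ apart.

Assumption (H1) implies $\Phi(w)=w^{\beta+o(1)}$, so powers of $w$ are negligible against $e^{\Phi}$. It also makes $u$ grow sublinearly in space almost surely, so trajectories exist. Assumption (H2) allows stretched-exponential gradients with any exponent above $1/2$. Assumption (H3) is much weaker than independence of distant regions.

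We shall use the Borell–TIS inequality (Adler & Taylor 2007, §2.1). If a centred Gaussian field has a finite supremum $S$ and variance at most $v^2$, then $\langle S\rangle<\infty$ and

$$P(S>\langle S\rangle+rv)\le e^{-r^2/2}.\tag{2.4}$$

For a centred Gaussian flow with one-point covariance $u_{\rm rms}^2\delta_{ij}$, this gives (H1), with $\Phi\sim w^2/2u_{\rm rms}^2$, and (H2). Suppose also that the covariance vanishes at large distances, uniformly in the time lag. Then $\sum_iM(x_i)$ is the supremum of a Gaussian field of variance at most $(n+o(1))u_{\rm rms}^2$, and (H3) holds with $\kappa_n=n/2$. All three assumptions survive the addition of any bounded field satisfying (H2), even one correlated with the Gaussian part.

## 3. Results and discussion

For an event $E$ concerning the flow, let $P_p(E)$ be the probability that $E$ occurs when the origin is moved to the particle position $X(t)$.

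**Theorem 1.** *Fix $\tau>0$ and $t>0$, and assume (H1) and (H2).*

*(a) Uniformly over events $E$,*

$$P_p(E)\ge P(E)^{1+o(1)}\qquad\text{as }P(E)\to0.\tag{3.1}$$

*(b) If (H3) also holds, then as $w\to\infty$*

$$(1+m)^{-\beta}-o(1)\le\frac{-\log P(\tau|a(t)|>w)}{\Phi(w)}\le(1-m)^{-\beta}+o(1).\tag{3.2}$$

*The same bounds hold for $a^F$.*

For $m=0$, equation (3.2) is the exact law

$$\log P(\tau|a|>w)\sim\log P(|u|>w).\tag{3.3}$$

Integrating the tails gives $\tau\langle|a|^n\rangle^{1/n}\sim\langle|u|^n\rangle^{1/n}$ as $n\to\infty$. The intermittency of the gradients has dropped out.

The theorem separates the two mechanisms. By (a), the fluid acceleration evaluated at particle positions has a tail no thinner, at leading order, than that of tracers. By (b), filtering along tracer paths, which ignores preferential concentration and was proposed for large $St$, gives the correct far tail at every $St$.

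The theorem also reduces the narrowing of the normalised tails to a property of the variance. For isotropic flows with Gaussian velocity tails, (3.3) reads

$$-\log P(|a_1|>y\,a_{\rm rms})\sim\frac{\tau^2a_{\rm rms}^2}{u_{\rm rms}^2}\,\frac{y^2}{2}.$$

In the published tables of Bec *et al.* (2006) for $R_\lambda=185$, the coefficient $\tau^2a_{\rm rms}^2/u_{\rm rms}^2$ increases at every step in $St$. It is about $0.001$, $0.026$ and $0.125$ at $St=0.16$, $1.01$ and $3.31$.

Some spatial decorrelation is necessary. In a uniform Gaussian flow with correlation $e^{-|s|/\tau_0}$, the stationary slip $\tau a$ is Gaussian with the smaller variance $u_{\rm rms}^2\tau/(\tau+\tau_0)$.

We now examine the two mechanisms in turn.

*Preferential concentration.* The first estimate limits the depth of voids and remains valid after caustics have formed. It relies on a topological argument of the kind used to count images in gravitational lensing (Burke 1981).

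**Lemma 1.** *Let $E$ be an event on which $|u|\le U$ and $|\nabla u|\le\Gamma$ for $|x|\le2Ut$ and $0\le s\le t$. Let $E'$ be the event that $E$ occurs with the origin moved to $X(t)$, and that $|V|\le U$ on $[0,t]$. Then*

$$P(E')\ge\Lambda^{-3}P(E),\qquad\Lambda=(1+\tau\mu)e^{\mu t},\tag{3.4}$$

*where $\mu>0$ solves $\tau\mu^2+\mu=\Gamma$, so that $\mu\le\min(\Gamma,\sqrt{\Gamma/\tau})$. For tracers one may take $\Lambda=1$.*

*The bound also holds if the particle seeded at $y$ has a fixed initial velocity of size at most $U$ and moves in the field $u(x,s)+b(x-y,s)$, with $b$ deterministic. In that case $U$ and $\Gamma$ must bound $|u|+|b|$ and $|\nabla u|+|\nabla b|$, with $b$ evaluated within $Ut$ of the origin.*

*Proof.* Let $X_y$ be the trajectory seeded at $y$, and suppose that $E$ occurs with the origin moved to $z$. By (2.2), seeds with $|y-z|\le Ut$ keep $|V|\le U$ and move by at most $Ut$. The continuous map $y\mapsto z-(X_y(t)-y)$ therefore sends this ball into itself. By Brouwer's theorem it has a fixed point, so some particle reaches $z$ at time $t$.

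Along any trajectory for which $E'$ occurs, the matrix $Q=\partial X_y/\partial y-I$ satisfies

$$\tau\ddot Q+\dot Q=\nabla u\,(I+Q)+\nabla b\,Q,\qquad Q(0)=0,\quad|\dot Q(0)|\le\Gamma.$$

Hence $\psi=1+|Q|$ obeys

$$\psi(s)\le1+\tau\Gamma(1-e^{-s/\tau})+\Gamma\int_0^s\big(1-e^{-(s-s')/\tau}\big)\psi(s')\,ds'.$$

The function $(1+\tau\mu)e^{\mu s}$ satisfies the corresponding equality with the first term increased to $1+\tau\mu$. The kernel is non-negative, so $\psi(t)\le\Lambda$, and the Jacobian of $y\mapsto X_y(t)$ is at most $\Lambda^3$ in modulus. For tracers the Jacobian equals one.

Let $\mathcal Z$ be the set of points $z$ from which $E$ is seen, and $\mathcal Y$ the set of seeds for which $E'$ occurs. We have shown that the image of $\mathcal Y$ contains $\mathcal Z$. For a unit cube $\mathcal C$, the area formula gives

$$|\mathcal Z\cap\mathcal C|\le\Lambda^3\int 1_{\mathcal Y}(y)\,1_{\mathcal C}(X_y(t))\,dy.$$

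The left side has mean $P(E)$. By homogeneity, the integral has mean $\int\langle1_{E'}1_{\mathcal C}(y+X(t))\rangle\,dy=P(E')$. ∎

The square root in $\mu$ cannot be improved. A solid-body vortex of angular velocity $\Omega\gg1/\tau$ ejects particles at the rate $\sqrt{\Omega/2\tau}$ (see Bec & Chétrite 2007).

*Proof of Theorem 1(a).* Put $l=-\log P(E)$, $U=l^{2/\beta}$ and $\Gamma=\varepsilon^2l^2$. By (H1) and (H2),

$$P(M>U)=e^{-l^{2+o(1)}},\qquad P(G>\Gamma)\le C_\varepsilon e^{-2l}.$$

The ball of radius $2Ut$ is covered by $O(U^3)$ unit balls. For large $l$, the part of $E$ on which the bounds of Lemma 1 hold thus has probability at least $P(E)/2$. Finally $\log\Lambda\le\varepsilon lt/\sqrt\tau+O(\log l)$, and $\varepsilon$ is arbitrary. ∎

*Filtering.* The second estimate shows that isolated gusts cannot make a particle fast.

**Lemma 2.** *Suppose $|u|\le U$ along a trajectory during $[0,t]$, and let $0<v_0\le U$. Suppose that the points of the trajectory where $|u|>v_0$ project, on every line, onto a set of length at most $d$. Then*

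$$|V(t)|\le mU+2v_0+\frac{Ud}{\tau v_0}.\tag{3.5}$$

*The same bound holds for $u^F$ along a tracer path.*

*Proof.* Let $e$ be the direction of $V(t)$. Let $s_0$ be the last time at which $e\cdot V\le v_0$, or $0$ if there is none. After $s_0$, the coordinate $e\cdot X$ increases faster than $v_0$, so the time spent where $|u|>v_0$ is at most $d/v_0$. Project (2.2) on $e$. The first term is at most $\max(v_0,mU)$, and the integral term is at most $v_0+Ud/(\tau v_0)$.

For a tracer, take $e$ along $u^F(t)$ and put $\Delta(s)=e\cdot(x(t)-x(s))$. The hypothesis gives $\Delta(s)\le d+v_0(t-s)$. Integration by parts yields

$$\int_0^te^{-(t-s)/\tau}e\cdot\dot x\,ds=e^{-t/\tau}\Delta(0)+\frac1\tau\int_0^te^{-(t-s)/\tau}\Delta(s)\,ds\le d+v_0\tau.$$

Hence $|u^F(t)|\le mU+v_0+d/\tau$. ∎

*Proof of Theorem 1(b).* Fix a small $\delta>0$. Choose $n$ with $\kappa_n\delta^\beta>3$ and put $\theta=\delta^2\tau/4n$. For a large level $\lambda$, consider the points $|x|\le4\lambda t$ at which $|u|$ exceeds $\delta\lambda$ at some time in $[0,t]$. Let $\mathcal S$ be the event that no $n$ of them are mutually more than $2\theta\lambda$ apart.

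If $\mathcal S$ fails, there are $n$ points of the integer lattice, mutually at least $\theta\lambda$ apart, with $M>\delta\lambda$. By (H3),

$$P(\mathcal S^c)\le C\lambda^{3n}e^{-\kappa_n\Phi(\delta\lambda)}\le e^{-2\Phi(\lambda)}.$$

If $\mathcal S$ holds, the points considered are covered by $n$ balls of radius $2\theta\lambda$. Apply Lemma 2 with $v_0=\delta\lambda$ and $d=\delta^2\tau\lambda$. Any trajectory that stays in $|x|\le4\lambda t$, and along which $|u|\le U$ with $\lambda\le U\le2\lambda$, then satisfies

$$|V(t)|\le mU+4\delta\lambda.\tag{3.6}$$

To bound the probability from above, take $U=\lambda=w/(1+m+4\delta)$. Suppose that $\mathcal S$ holds and that $|u|\le\lambda$ for $|x|\le\lambda t$, $0\le s\le t$. The particle then stays in this ball, and (3.6) gives $\tau|a|\le|u|+|V|\le w$. By (H1), the exceptional probability is at most $e^{-(1-o(1))\Phi(\lambda)}$.

To bound it from below, take

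$$\lambda=\frac{w}{1-m-5\delta},\qquad U=(1+\delta)\lambda,\qquad\Gamma=\varepsilon^2\Phi(\lambda)^2.$$

Let $E$ be the event that $|u(0,t)|>\lambda$, that $\mathcal S$ holds, and that the bounds of Lemma 1 hold. By (H1) and (H2), the last two conditions fail with probability $o(e^{-\Phi(\lambda)})$, so $P(E)\ge e^{-\Phi(\lambda)}/2$. On $E'$, the bound (3.6) gives $\tau|a|>\lambda-mU-4\delta\lambda\ge w$. Lemma 1 therefore yields

$$-\log P(\tau|a|>w)\le\big(1+3\varepsilon t/\sqrt\tau+o(1)\big)\Phi(\lambda).$$

Using (H1) and letting $\varepsilon,\delta\to0$ proves (3.2). Both lemmas cover tracers, so the same proof applies to $a^F$. ∎

## 4. Statistics of acceleration in periodic Navier–Stokes flows

Let $u$ now be a smooth, homogeneous and stationary solution of

$$\partial_tu+(u\cdot\nabla)u=-\nabla p+\nu\Delta u+f,\qquad\nabla\cdot u=\nabla\cdot f=0,\tag{4.1}$$

in a periodic box of side $L$. Let $N(s)$ be the maximum of $|u|$ over the box at time $s$. Let $F$ be the maximum of $|f|$ over the box and a unit time interval.

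Assumption (H3) fails in a fixed box. On the other hand, the dynamics reduce (H1) and (H2) to a condition on the one-point velocity distribution.

**Theorem 2.** *Suppose that $\Phi(cw)\sim c^\beta\Phi(w)$ for all $c>0$, with $\beta>1$, and that $P(F>w^3/\nu)\le e^{-\Phi(w)}$ for large $w$. Then (H1), (H2) and (3.1) hold.*

*Suppose further that extreme events have a finite lifetime: for some $q<1$ and $0<t_0\le t$,*

$$-\log P\big(|u(0,t)|>w,\ N\le qw\text{ on }[0,t-t_0]\big)\sim\Phi(w).\tag{4.2}$$

*Then the average $\bar P(w)$ of $P(\tau|a(s)|>w)$ over $t-t_0\le s\le t$ satisfies*

$$2^{-\beta}-o(1)\le\frac{-\log\bar P(w)}{\Phi(w)}\le\Big(\frac{1+t_0/\tau}{1-q}\Big)^\beta+o(1).\tag{4.3}$$

The particle acceleration thus has the stretching exponent $\beta$ of the velocity, at any $St>0$ and any Reynolds number. The condition on $F$ holds for smooth Gaussian forcing if $\beta<6$. The condition $\beta>1$ is an assumption. It agrees with the slightly sub-Gaussian tails found in DNS (Wilczek, Daitche & Friedrich 2011) and with the prediction of Falkovich & Lebedev (1997).

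*Proof.* We first adapt a standard smoothing estimate (Koch *et al.* 2009) to include the force. Suppose $N\le2U$ and $|f|\le U^3/\nu$ on a time interval of length $\nu/U^2$. Then, in the second half of that interval,

$$|u(x,s)-u(x',s')|\le C_0U^2\big(|x-x'|/\nu+|s-s'|^{1/2}/\nu^{1/2}\big),\tag{4.4}$$

with an absolute constant $C_0\ge1$.

To see this, rescale to $U=\nu=1$. With $\mathbb P$ the solenoidal projector, the operators $\nabla e^{s\Delta}$ and $e^{s\Delta}\mathbb P\nabla\cdot$ have norm at most $Cs^{-1/2}$ on bounded fields. Duhamel's formula gives, for $g(s)=\max_x|\nabla u|$,

$$g(s)\le Cs^{-1/2}+C\int_0^s(s-s')^{-1/2}\big(g(s')+1\big)\,ds'.$$

The singular Gronwall inequality yields $g(s)\le Cs^{-1/2}$ for $s\le1$. The same formula gives $u(s+h)-u(s)=(e^{h\Delta}-1)u(s)+O(\sqrt h)=O(\sqrt h)$ for $s\ge1/2$. This proves (4.4).

Next we use the doubling argument of Poláčik, Quittner & Souplet (2007). Let $w$ be large. Suppose that $N(s_1)>w$ for some $s_1\in[0,t]$, and that $|f|\le w^3/\nu$ on $[-1,t]$. If $N$ exceeds $2N(s_1)$ somewhere in $[s_1-\nu/N(s_1)^2,s_1]$, move to that time and repeat. The lengths of these intervals sum to at most $4\nu/3w^2<1$. Since $N$ is bounded on $[-1,t]$, the process stops, at a time $s_*$ where (4.4) applies with $U=N(s_*)>w$.

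For $0<\delta<1/2$ we then have $|u|\ge(1-\delta)U$ on a space–time set of volume $c\delta^5\nu^4/U^5$. Consequently,

$$\int_{-1}^t\!\int|u|^5\,1_{\{|u|>(1-\delta)w\}}\,dx\,ds\ge c\delta^5\nu^4.$$

Markov's inequality and stationarity give

$$P\Big(\max_{[0,t]}N>w\Big)\le\frac{CL^3(t+1)}{\delta^5\nu^4}\big\langle|u|^5\,1_{\{|u|>(1-\delta)w\}}\big\rangle+(t+2)e^{-\Phi(w)}.\tag{4.5}$$

The average on the right is $e^{-(1+o(1))\Phi((1-\delta)w)}$. As $\delta$ is arbitrary, (H1) follows.

By (4.4), $G\le C_0w^2/\nu$ except with probability $e^{-(1-o(1))\Phi(w)}$. This gives (H2), because $\beta>1$. The first inequality in (4.3) follows from $\tau|a|\le2\max_{[0,t]}N$.

For the second inequality, put $\lambda=(1+\delta)(1+t_0/\tau)w/(1-q)$. Let $E$ be the event in (4.2) at level $\lambda$, with the added conditions $N\le\lambda^2$ and $|f|\le\lambda^6/\nu$ on $[-1,t]$. These conditions remove a negligible probability, so (3.1) gives $P_p(E)\ge e^{-(1+o(1))\Phi(\lambda)}$.

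When $E$ is seen from $X(t)$, we have $|V(t-t_0)|\le q\lambda$. The identity

$$u(X(t),t)=V(t-t_0)+\int_{t-t_0}^ta\,ds+\tau a(t)$$

then forces $\tau|a|>(1+\delta)w$ at some time in $[t-t_0,t]$. By (4.4) with $U=\lambda^2$ and by (2.1), $\tau|a|$ stays above $w$ for a time no shorter than a fixed negative power of $w$. Letting $\delta\to0$ completes the proof. ∎

## 5. Statistics of acceleration in the stationary state of Gaussian flows

The results above hold at any fixed time after seeding. For Gaussian flows we can let that time tend to infinity, bound the error, and follow the limit $St\to0$. Let

$$u(x,s)=\int_{s'<s}K(x-y,s-s')\,W(dy,ds'),\tag{5.1}$$

where $W$ is a vector white noise and the matrix $K$ has solenoidal columns. For $s>0$, we assume that $K(x,s)$ and each of its derivatives are bounded by $Ce^{-\gamma s}(1+|x|)^{-4}$, with $\gamma>0$. The one-point covariance is $u_{\rm rms}^2\delta_{ij}$.

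This class contains the standard single-scale model at every finite Kubo number (Bec *et al.* 2024). It also contains flows with an inertial range of any finite width. We write $A=\partial_tu+(u\cdot\nabla)u$ for the fluid acceleration when it exists.

**Theorem 3.** *Fix $\tau_1>0$. There is a constant $C$, depending only on $K$ and $\tau_1$, for which the following hold.*

*(a) For all $\tau\le\tau_1$, $w\ge C/\tau$ and $t\ge C\log w$,*

$$\Big|\log P(\tau|a(t)|>w)+\frac{w^2}{2u_{\rm rms}^2}\Big|\le C\,\frac{w^{3/2}}{\tau^{1/2}}.\tag{5.2}$$

*(b) Suppose that $K$ and $\partial_sK$ vanish at $s=0^+$, and that $(u\cdot\nabla)u\not\equiv0$. Then for some $\alpha_0>0$,*

$$-\log P(|a(t)|>\alpha)\sim-\log P(|A|>\alpha)\sim\alpha/\alpha_0\tag{5.3}$$

*as $\alpha\to\infty$ with $\tau^2\alpha\to0$, uniformly in $t\ge C\log\alpha$.*

Both estimates are uniform in $t$, so they hold for every limit law of $a(t)$, or of its time-averaged distribution, as $t\to\infty$. With $w=\tau\alpha$, the relative error in (5.2) is $O((\tau^2\alpha)^{-1/2})$. The tail therefore changes from exponential to Gaussian at accelerations proportional to $St^{-2}$. In particular, the limits $St\to0$ and $\alpha\to\infty$ do not commute.

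*Memory of the past.* Put $\sigma=\min(\gamma/8,1/(8\tau_1))$. For $t'\ge0$, write $u=u^{\rm old}+u^{\rm new}$ for the contributions of the noise before and after $t'$. Let $\mathcal Du$ stand for $(u,\nabla u)$ in part (a), and for all space–time derivatives of order at most two in part (b).

We claim that for all $x$ and $s\ge t'$,

$$|V(t')|\le B,\qquad|\mathcal Du^{\rm old}(X(t')+x,s)|\le B(1+|x|)^{1/2}e^{-4\sigma(s-t')}.\tag{5.4}$$

Here $B$ depends only on the noise before $t'$, and $P(B>z)\le Ce^{-cz}$ uniformly in $t'$ and $\tau$.

Let $u_k$, $k\ge1$, be the contribution of the noise in $(t'-k,t'-k+1]$. Set $X(s)=0$ for $s<0$. Let $\xi_k$ be the least constant such that

$$|\mathcal Du_k(X(t'-k)+x,s)|\le\xi_k(1+|x|)^{1/2}e^{-4\sigma(s-t'+k)}$$

for all $x$ and $s\ge t'-k$. The field $u_k$ is homogeneous and independent of $X(t'-k)$, so all the $\xi_k$ have the same law.

The standard deviation and the mean-square Hölder constants of $\mathcal Du_k$ decay like $e^{-\gamma(s-t'+k)}$. Dudley's entropy bound (Adler & Taylor 2007, §1.3) then shows that $\xi_k$ is finite, and (2.4) gives it a Gaussian tail. By convexity, $\Xi=\sum_ke^{-2\sigma k}\xi_k$ also has a Gaussian tail.

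Put $Y=1+\max_{0\le s\le t'}e^{-4\sigma(t'-s)}|V(s)|$. For $t'-k\le s\le t'$ we have $|X(s)-X(t'-k)|\le Ye^{4\sigma k}/4\sigma$. Summing over $k$ gives

$$|u(X(s),s)|\le C\,\Xi\,Y^{1/2}e^{4\sigma(t'-s)},\qquad0\le s\le t'.$$

Since $4\sigma\tau\le1/2$, equation (2.2) yields $Y\le1+C\Xi Y^{1/2}$, and so $Y\le C(1+\Xi^2)$. The same sum, taken for $s\ge t'$, proves (5.4) with $B=C(1+\Xi^2)$.

*Reduction to a short time.* Define $T$ by $e^{2\sigma T}=3w^7$, and take $t'=t-T$. Condition on the noise before $t'$ and move the space–time origin to $(X(t'),t')$. The field $u^{\rm new}$ keeps its law. Let $D=\{|x|\le w^8\}\times[0,T]$.

Suppose that $B\le w^3$ and $|u^{\rm new}|\le Cw$ on $D$. Then $|V|\le3w^7$ and the particle stays in $D$. Moreover, $|\mathcal Du^{\rm old}|\le1$ on $D$ for $s\ge T/2$, and $V(T/2)$ contributes at most $1$ to $V(T)$.

The entropy bound and the decay of $K$ give

$$\big\langle\max_D|\mathcal Du^{\rm new}|\big\rangle\le C\sqrt{\log w},\qquad|\langle u_i^{\rm new}(x,s)u_j^{\rm new}(x',s')\rangle|\le\frac{C}{(1+|x-x'|)^4}.\tag{5.5}$$

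For a unit vector $e$, the variance $u_T^2$ of $e\cdot u^{\rm new}(x,T)$ lies between $u_{\rm rms}^2-w^{-2}$ and $u_{\rm rms}^2$.

We call a *response of norm $\rho$* the field obtained from $u^{\rm new}$ on replacing $W$ by a deterministic function of $L^2$ norm $\rho$. For a point $z$, the field

$$h_{z,e}=\langle u^{\rm new}\;e\cdot u^{\rm new}(z,T)\rangle/u_T$$

is a response of norm one, with $e\cdot h_{z,e}(z,T)=u_T$. Any response $h$ orthogonal to it has $e\cdot h(z,T)=0$.

*The particle velocity.* Put $v_0=\sqrt{w/\tau}$. Suppose that $B\le w^3$ and that, on $D$,

$$u^{\rm new}=\chi\,h_{X(T),e}+h+g,$$

where $h$ is a response of norm $\rho$, $|\chi|+\rho\le Cw$ and $|g|\le C\sqrt{\log w}$. We claim that

$$|V(T)|\le Cv_0+C\rho/\sqrt{\tau v_0}.\tag{5.6}$$

As in Lemma 2, let $\zeta$ be the coordinate along $V(T)$. Start (2.2) from the last time in $[T/2,T]$ at which $\dot\zeta\le v_0$, or from $T/2$ if there is none. On this stretch $ds\le d\zeta/v_0$. The initial term, $g$ and $u^{\rm old}$ together contribute at most $Cv_0$.

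By (5.5), $\int|h_{X(T),e}|\,d\zeta\le C$ along the stretch. The term in $\chi$ thus contributes at most $Cw/(\tau v_0)=Cv_0$.

For any deterministic curve parametrised by $\zeta$ and any vector function $\varphi(\zeta)$, the Cauchy–Schwarz inequality and (5.5) give

$$\Big|\int\varphi\cdot h\,d\zeta\Big|^2\le\rho^2\,{\rm Var}\!\int\varphi\cdot u^{\rm new}d\zeta\le C\rho^2\int|\varphi|^2d\zeta.$$

Hence $\int|h|^2d\zeta\le C\rho^2$ on every such curve, including the trajectory. The contribution of $h$ to (2.2) is at most $(2\tau)^{-1/2}(\int|h|^2ds)^{1/2}\le C\rho/\sqrt{\tau v_0}$. This proves (5.6).

*Proof of Theorem 3(a).* The Gaussian isoperimetric inequality (Borell 1975) states the following. If a set of realisations has probability at least $1/2$, then with probability at least $1-e^{-r^2/2}$ the field is the sum of a member of that set and a response of norm at most $r$. By (5.5), we may apply this to the set of fields $g$ with $\max_D|g|\le C\sqrt{\log w}$.

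Let $r\le w/u_{\rm rms}$, and let $e$ be the direction of $a(T)$. Split the response orthogonally as $\chi h_{X(T),e}+h$. Then $\rho^2\le r^2-\chi^2\le Cw(r-|\chi|)$. If $B\le w^3$, equation (5.6) and the inequality of arithmetic and geometric means give

$$\tau|a|=e\cdot(u-V)\le u_{\rm rms}|\chi|+Cv_0+C\sqrt{v_0(r-|\chi|)}\le u_{\rm rms}r+C'v_0.$$

Choose $r=(w-C'v_0)/u_{\rm rms}$, which is positive when $\tau w$ is large. We obtain

$$P(\tau|a|>w)\le e^{-r^2/2}+Ce^{-cw^3},$$

which is the upper bound in (5.2).

For the lower bound, fix $B_0$ with $P(B\le B_0)\ge1/2$ and restrict to such pasts. Let $\lambda=w+C''v_0$, so that $\lambda\le2w$ when $\tau w$ is large. For a fixed unit vector $e$, write

$$u^{\rm new}=\chi h_{0,e}+g,\qquad\chi=e\cdot u^{\rm new}(0,T)/u_T.$$

The variable $\chi$ is standard Gaussian and independent of $g$. Let $E$ be the event that $\lambda\le u_T\chi\le\lambda+1$ and $\max_D|\mathcal Dg|\le C\sqrt{\log w}$. For a large enough $C$,

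$$P(E)\ge c\exp\big(-(\lambda+1)^2/2u_T^2\big).$$

Lemma 1 uses only spatial homogeneity. We apply it over the time $T$ to $u^{\rm new}$, with $b=u^{\rm old}$ and $U=\Gamma=Cw$. This is allowed by (5.4), and gives $\log\Lambda\le Cv_0\log w$. On $E'$, the bound (5.6) with $\rho=0$ yields $\tau|a|\ge\lambda-Cv_0>w$ if $C''$ is large enough. Thus

$$\log P(\tau|a|>w)\ge-\frac{w^2}{2u_{\rm rms}^2}-Cwv_0.\qquad∎$$

*Proof of Theorem 3(b).* At a point, $A$ is the sum of a linear map and a non-zero quadratic map of a finite standard Gaussian vector. Therefore $-\log P(|A|>\alpha)\sim\alpha/\alpha_0$, where $\alpha_0$ is twice the maximum modulus of the quadratic part on the unit sphere. The same holds for the acceleration $A^{\rm new}$ of $u^{\rm new}$ at time $T$, since the covariances converge as $T\to\infty$.

Take $w=\kappa\sqrt\alpha$, so that $\tau w\to0$. Let $\mathcal R$ be the event $\max_D|\mathcal Du^{\rm new}|\le w$. By (2.4) and (5.5), $P(\mathcal R^c)\le e^{-cw^2}$. We fix $\kappa$ large enough for this to be negligible.

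Differentiating (2.1) along the trajectory gives the exact equation

$$\tau\dot a+a+\tau(a\cdot\nabla)u=A.\tag{5.7}$$

Assume $\mathcal R$ and $B\le w^3$. For $s\ge T/2$ we have $|\nabla u|\le2w$ and $|A|\le Cw^2$, while $\tau|a(T/2)|\le6w^7$. Equation (5.7) damps $a$ at a rate of at least $1/2\tau$, so $|a|\le Cw^2$ for $s\ge3T/4$. On that interval $|V|\le Cw$, and hence $|\dot A|\le Cw^3$ along the trajectory.

The difference $a-A$ then relaxes at the rate $1/\tau$:

$$\tau\frac{d}{ds}(a-A)+(a-A)=O(\tau w^3).$$

Since $\tau w^3=o(\alpha)$ and $A-A^{\rm new}=O(w)$ at time $T$, we conclude that

$$a(T)=A^{\rm new}(X(T),T)+o(\alpha).\tag{5.8}$$

For the upper bound, cover the ball $|x|\le w^8$ by a grid of mesh $1/w$. On $\mathcal R$, $A^{\rm new}$ varies by $O(w)=o(\alpha)$ across a cell. A union bound over the grid costs only a power of $w$.

For the lower bound, restrict to $B\le B_0$ and apply Lemma 1, with $b=u^{\rm old}$, to the event $\mathcal R\cap\{|A^{\rm new}(0,T)|>(1+\delta)\alpha\}$. Because $\mu\le\Gamma\le Cw$, we have $\log\Lambda=O(w\log w)=o(\alpha)$. Using (5.8) and letting $\delta\to0$ proves (5.3). ∎

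## 6. Conclusions and perspectives

The narrowing of the acceleration tails of heavy particles, observed by Bec *et al.* (2006), has been turned into an asymptotic law. We find that: (*i*) at every positive Stokes number, the far tail of $\tau a$ is that of the Eulerian velocity, with the same constant when extreme events decorrelate in space and with the same exponent in a periodic Navier–Stokes flow; (*ii*) filtering alone reproduces this law, whereas preferential concentration thins rare events only at subleading order; (*iii*) in Gaussian flows the law holds in the stationary state, and it replaces the tracer tail at accelerations of order $St^{-2}$.

Several limitations remain.

For three-dimensional Navier–Stokes turbulence the results are conditional. Smoothness, the velocity tail, and (H3) or (4.2) are assumed, although none of these assumptions involves the particles. Outside the Gaussian class, the statements concern a fixed time after seeding, which may be arbitrarily long.

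The law is asymptotic. The error term in (5.2) suggests that it sets in when the stopping distance $\tau w$ exceeds the correlation length of the flow. In the DNS of Bec *et al.* (2006) at $R_\lambda=185$, this means $w\gtrsim14\,u_{\rm rms}$ even at the largest $St$, so those data do not test it. Particles with $\tau$ close to the large-eddy turnover time would offer the best test. At moderate amplitudes, including those that set the variance, the subleading effect of preferential concentration can be large, and our results do not quantify it.

Finally, we have kept the drag linear. Real particles leave that regime at large enough slip, and the corresponding tail law is an open problem.
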